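# Isomorphisms between poset modules of the 0-Hecke algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** To each poset $P$ on $[n]$ one attaches a module $\mathbf M_P$ of the $0$-Hecke algebra $H_n(0)$. By a theorem of Yang–Yu, two regular posets have isomorphic modules exactly when their sets of linear extensions are related by a descent-preserving isomorphism. We show that this classification fails for general posets, and that $\mathbf M_P$ does not even determine the underlying unlabeled poset. For every $n\ge 6$ there are $2^{\lfloor n/6\rfloor}$ pairwise non-isomorphic posets on $[n]$ with isomorphic modules. The construction exchanges direct summands, and we determine all irreducible direct summands of every $\mathbf M_P$.

We also prove two positive results for arbitrary posets. The descent-preserving classification holds when the relation $\pi_i^2=\pi_i$ is replaced by $\pi_i^2=t\pi_i$ over $\mathbb C[t]$. The module $\mathbf M_P$ itself determines the components of the set of linear extensions under Knuth moves.

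## 1. Introduction

Let $\mathsf P_n$ be the set of partial orders on $[n]=\{1,\dots,n\}$, each regarded as a labeled poset. Duchamp–Hivert–Thibon [DHT] attached to every $P\in\mathsf P_n$ an $H_n(0)$-module whose quasisymmetric characteristic is the $P$-partition generating function $K_P$. We use its left-module version $\mathbf M_P$, due to Kim–Lee–Oh [KLO1].

Choi–Nam–Oh [CNO] discuss three equivalence relations in this setting:

- $P\simeq_K Q$ if $K_P=K_Q$;
- $P\simeq_M Q$ if $\mathbf M_P\cong\mathbf M_Q$;
- $P\simeq_D Q$ if there is a descent-preserving isomorphism between the sets of linear extensions of $P$ and $Q$.

They record the classification of $\mathsf P_n$ under $\simeq_M$ as an open problem.

The answer is known for regular posets, which are the posets whose linear extensions form a weak Bruhat interval [BW]. This case was raised by Jung–Kim–Lee–Oh [JKLO]. Kim–Lee–Oh [KLO1] conjectured that $\simeq_M$ and $\simeq_D$ agree on regular posets, and Yang–Yu [YY] proved it. Choi–Nam–Oh showed that two equivalent regular posets differ only by a sequence of changes of labels. It is therefore natural to expect that $\simeq_M$ and $\simeq_D$ agree on all of $\mathsf P_n$, or at least that $\mathbf M_P$ determines $P$ as an unlabeled poset. The main purpose of this paper is to show that both expectations are false.

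In Section 3, we characterize $\simeq_D$ on all of $\mathsf P_n$. We show that it is exactly the relation of isomorphism for a natural $\mathbb C[t]$-form of $\mathbf M_P$ (Theorem 3.2).

In Section 4, we determine the irreducible direct summands of $\mathbf M_P$ (Theorem 4.2). We then give an operation that changes the poset and preserves the module (Theorem 4.4). It produces a pair of non-isomorphic posets on six elements with isomorphic modules, examples of arbitrary width, and exponentially large equivalence classes (Example 4.5 and Theorem 4.6). For generating functions, the idea of adding two different relations to a common poset appears in work of Liu–Weselcouch [LW]; see also [MW]. For modules, the two pieces that are removed must in addition split off, and this is what we arrange.

In Section 5, we show that $\mathbf M_P$ determines the components of the set of linear extensions of $P$ under Knuth moves (Theorem 5.2). The closest earlier result concerns the module of a single dual plactic class, under an interval hypothesis [KLO2].

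We do not obtain a complete classification under $\simeq_M$. Our results place $\simeq_M$ strictly between two explicit combinatorial relations (Corollary 5.3).

## 2. Preliminaries

### 2.1. Linear extensions

We write a permutation $w\in\mathfrak S_n$ as a word $w_1\cdots w_n$. Its number of inversions is $\ell(w)$, and
$$\operatorname{Des}(w)=\{i\in[n-1]\mid w_i>w_{i+1}\}.$$
The word $ws_i$ is obtained by exchanging the letters in positions $i$ and $i+1$. For $\beta\in\mathfrak S_n$, the word $\beta w$ is $\beta(w_1)\cdots\beta(w_n)$. For $I\subseteq[n-1]$, let $\mathfrak S_I=\langle s_i\mid i\in I\rangle$ and $I^{\mathrm c}=[n-1]\setminus I$.

The symbol $\prec$ denotes the order of a poset, and $<$ denotes the usual order of the labels. Let $L(P)$ be the set of words in which $x$ precedes $y$ whenever $x\prec y$. We use the following standard facts.

- **(L1)** For $w\in L(P)$, we have $ws_i\in L(P)$ if and only if $w_i$ and $w_{i+1}$ are incomparable. Any two elements of $L(P)$ are joined by a sequence of such exchanges.
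- **(L2)** Two elements of $P$ are adjacent in some word of $L(P)$ if and only if they are incomparable or one covers the other.
- **(L3)** The set $L(P)$ determines $P$.

### 2.2. Poset modules

The algebra $H_n(0)$ is generated over $\mathbb C$ by $\pi_1,\dots,\pi_{n-1}$, subject to the braid relations and $\pi_i^2=\pi_i$. For $I\subseteq[n-1]$, let $\mathbf S_I$ be the one-dimensional module on which $\pi_i$ acts by $1$ for $i\in I$ and by $0$ otherwise. These are all the irreducible modules [N].

The module $\mathbf M_P$ has basis $L(P)$ and action
$$
\pi_i\cdot w=\begin{cases}
w&\text{if } i\in\operatorname{Des}(w),\\
ws_i&\text{if } i\notin\operatorname{Des}(w)\text{ and }ws_i\in L(P),\\
0&\text{otherwise.}
\end{cases}\tag{2.1}
$$
The basis $\Sigma_L(P)$ used in [KLO1, CNO] corresponds to ours under $w\mapsto w^{-1}$.

Let $H_n^t$ be the $\mathbb C[t]$-algebra with the same presentation, except that $\pi_i^2=t\pi_i$ (see [FK]). Define $\mathbf M^t_P$ to be the free $\mathbb C[t]$-module on $L(P)$, with the first case of (2.1) replaced by $\pi_i\cdot w=tw$. This is an $H^t_n$-module. Indeed, it is the lattice in $\mathbb C[t]\otimes\mathbf M_P$ spanned by the vectors $t^{\ell(w)}w$, acted on by the operators $t\pi_i$. Setting $t=1$ recovers $\mathbf M_P$.

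We write $\langle m,v\rangle$ for the coefficient of the word $v$ in a vector $m$. It is $0$ if $v$ is not a basis element.

**Lemma 2.1.** *Let $\varphi$ be a homomorphism $\mathbf M_P\to\mathbf M_Q$ or $\mathbf M^t_P\to\mathbf M^t_Q$. If $\langle\varphi(w),v\rangle\ne0$, then $\operatorname{Des}(w)\subseteq\operatorname{Des}(v)$.*

*Proof.* Let $i\in\operatorname{Des}(w)$. Then $\pi_i\varphi(w)$ equals $\varphi(w)$ or $t\varphi(w)$, respectively. The image of $\pi_i$ lies in the span of the words with a descent at $i$. Hence so does $\varphi(w)$. ∎

## 3. The relation $\simeq_D$ on $\mathsf P_n$ and its characterizations

**Definition 3.1.** For $P,Q\in\mathsf P_n$, write $P\simeq_DQ$ if there is a bijection $f:L(P)\to L(Q)$ such that, for all $w\in L(P)$ and $i\in[n-1]$,

1. $\operatorname{Des}(f(w))=\operatorname{Des}(w)$, and
2. $ws_i\in L(P)$ if and only if $f(w)s_i\in L(Q)$, in which case $f(ws_i)=f(w)s_i$.

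For regular posets this agrees with the relation studied in [CNO]; see [KLO1, Section 4].

**Theorem 3.2.** *For $P,Q\in\mathsf P_n$, the following are equivalent.*

*(a) $P\simeq_DQ$.*

*(b) There is a poset isomorphism $\beta:P\to Q$ such that $x<y\iff\beta(x)<\beta(y)$ whenever $x$ and $y$ are incomparable or one covers the other.*

*(c) $\mathbf M^t_P\cong\mathbf M^t_Q$ as $H_n^t$-modules.*

*Proof.* If (b) holds, then $f(w)=\beta w$ satisfies Definition 3.1 by (L1) and (L2). The implication (a) ⇒ (c) is immediate from the action.

For (c) ⇒ (b), we use the standard device of splitting a homomorphism into components indexed by a group. Let $\varphi$ be an isomorphism as in (c), with inverse $\psi$. Let $\bar\varphi$, $\bar\psi$ and $u_i$ be the reductions of $\varphi$, $\psi$ and $\pi_i$ modulo $t$. Thus $u_iw=ws_i$ if $i\notin\operatorname{Des}(w)$ and $ws_i$ is a linear extension, and $u_iw=0$ otherwise.

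For $\beta\in\mathfrak S_n$, define linear maps by
$$
\varphi_\beta(w)=\langle\bar\varphi(w),\beta w\rangle\,\beta w,\qquad
\psi_\beta(v)=\langle\bar\psi(v),\beta^{-1}v\rangle\,\beta^{-1}v.
$$
Consider the equality $\langle\bar\varphi(u_iw),v\rangle=\langle u_i\bar\varphi(w),v\rangle$. The left side involves only the matrix entry of $\bar\varphi$ at $(ws_i,v)$, and the right side involves only the entry at $(w,vs_i)$. Both entries belong to $\varphi_\beta$ for $\beta=vs_iw^{-1}$. It follows that each $\varphi_\beta$ commutes with every $u_i$. The same holds for each $\psi_\beta$.

The map $\psi_\beta\varphi_\beta$ is diagonal in the basis $L(P)$ and commutes with every $u_i$. By (L1), it is a scalar. Taking diagonal entries in $\bar\psi\bar\varphi=\mathrm{id}$ gives
$$\sum_{\beta}\psi_\beta\varphi_\beta=\mathrm{id},$$
so this scalar is nonzero for some $\beta$. For this $\beta$ and every $w\in L(P)$, we have $\beta w\in L(Q)$ and
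$$\langle\varphi(w),\beta w\rangle\ne0,\qquad\langle\psi(\beta w),w\rangle\ne0.$$

Since $|L(P)|=|L(Q)|$, we get $\beta L(P)=L(Q)$, so $\beta$ is a poset isomorphism by (L3). Lemma 2.1 gives $\operatorname{Des}(w)=\operatorname{Des}(\beta w)$ for all $w\in L(P)$. The condition on labels now follows from (L2). ∎

In the next section we show that this theorem fails after setting $t=1$.

## 4. Isomorphic modules of non-isomorphic posets

### 4.1. Irreducible direct summands

**Definition 4.1.** Let $w\in L(P)$ and $I=\operatorname{Des}(w)$. We call $w$ *isolated in $P$* if the following two conditions hold.

- **(I1)** Every $v\in w\mathfrak S_{I^{\mathrm c}}\cap L(P)$ satisfies $\operatorname{Des}(v)\supseteq I$.
- **(I2)** Every $v\in w\mathfrak S_{I}\cap L(P)$ satisfies $\operatorname{Des}(v)\subseteq I$.

In other words, rearranging the increasing runs of $w$ within $L(P)$ destroys no descent, and rearranging the decreasing runs creates none.

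**Theorem 4.2.** *The multiplicity of $\mathbf S_I$ as a direct summand of $\mathbf M_P$ is the number of words isolated in $P$ with descent set $I$.*

*Proof.* The multiplicity is the rank of the composition pairing
$$\operatorname{Hom}(\mathbf M_P,\mathbf S_I)\times\operatorname{Hom}(\mathbf S_I,\mathbf M_P)\to\mathbb C.$$
We find bases of both spaces. For $v\in L(P)$ and $J\subseteq[n-1]$, the set $v\mathfrak S_J\cap L(P)$ is the product of the sets of linear extensions of the blocks of $v$ permuted by $\mathfrak S_J$. By (L1), it is connected under the exchanges $s_j$ with $j\in J$.

Let $m=\sum c_vv$, with $c_v=0$ for $v\notin L(P)$. The equalities $\pi_im=m$ for $i\in I$ say that $m$ is supported on words with $\operatorname{Des}(v)\supseteq I$. The equalities $\pi_im=0$ for $i\notin I$ say that
$$c_v+c_{vs_i}=0\qquad(v\in L(P),\ i\in\operatorname{Des}(v)\setminus I).$$
Suppose that both families of equalities hold. Then $(-1)^{\ell(v)}c_v$ is constant on each set $v\mathfrak S_{I^{\mathrm c}}\cap L(P)$. If the constant is nonzero, the descents outside $I$ can be undone one at a time without leaving $L(P)$. The set then contains a word $w$ with $\operatorname{Des}(w)=I$, and $w$ satisfies (I1).

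Conversely, let $w\in L(P)$ have descent set $I$ and satisfy (I1). The blocks of $w$ are increasing, so a descent inside a block of any $v\in w\mathfrak S_{I^{\mathrm c}}\cap L(P)$ involves incomparable letters. Hence
$$m_w=\sum_{v\in w\mathfrak S_{I^{\mathrm c}}\cap L(P)}(-1)^{\ell(v)-\ell(w)}\,v$$
satisfies both families of equalities. These vectors therefore give a basis of $\operatorname{Hom}(\mathbf S_I,\mathbf M_P)$.

Similarly, extend a linear form $\lambda$ by $\lambda(v)=0$ for $v\notin L(P)$. It is a homomorphism to $\mathbf S_I$ if and only if it is supported on words with $\operatorname{Des}(v)\subseteq I$ and
$$\lambda(v)=\lambda(vs_i)\qquad(v\in L(P),\ i\in I\setminus\operatorname{Des}(v)).$$
Sorting the blocks decreasingly, the same argument gives a basis of $\operatorname{Hom}(\mathbf M_P,\mathbf S_I)$. It consists of the indicator functions $\lambda_w$ of $w\mathfrak S_I\cap L(P)$, where $w$ has descent set $I$ and satisfies (I2).

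A word in the supports of both $\lambda_w$ and $m_{w'}$ has descent set exactly $I$, so it equals both $w$ and $w'$. Thus $\lambda_w(m_{w'})=\delta_{w,w'}$, and the rank is the number of isolated words. ∎

### 4.2. Exchanging direct summands

Let $A$ and $B$ be posets on complementary subsets of $[n]$, each with at least two elements. Assume that $A$ has a least element $a_1$ and a greatest element $a^1$, and likewise that $B$ has a least element $b_1$ and a greatest element $b^1$. When they exist, $a_2$ denotes the least element of $A\setminus\{a_1\}$ and $a^2$ the greatest element of $A\setminus\{a^1\}$. We define $b_2$ and $b^2$ in the same way.

We use three posets in $\mathsf P_n$:

- $A+B$, the disjoint union;
- $A\oplus B$, the ordinal sum, in which all of $A$ lies below all of $B$;
- $A\triangleleft B$, obtained from $A+B$ by adding the single relation $b_1\prec a^1$.

The last relation is transitive because $b_1$ is minimal and $a^1$ is maximal. A word of $L(A+B)$ has $a^1$ before $b_1$ exactly when it lists all of $A$ first. Hence
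$$L(A+B)=L(A\oplus B)\sqcup L(A\triangleleft B).$$

Call the ordered pair $(A,B)$ *split* if at least one of the following holds.

- **(S1)** $A$ and $B$ are chains, and the only word of $L(A\oplus B)$ is isolated in $A+B$.
- **(S2)** The elements $a^2$ and $b_2$ exist, and $a^2<b_1<a^1<b_2$.

**Lemma 4.3.** *If $(A,B)$ is split, then $\mathbf M_{A+B}\cong\mathbf M_{A\oplus B}\oplus\mathbf M_{A\triangleleft B}$.*

*Proof.* Put $k=|A|$ and $U=L(A\oplus B)$. The only exchange that leads from $U$ to $L(A\triangleleft B)$ is $s_k$, which interchanges $a^1$ and $b_1$. If $a^1>b_1$, then $U$ spans a submodule isomorphic to $\mathbf M_{A\oplus B}$, with quotient $\mathbf M_{A\triangleleft B}$. If $a^1<b_1$, the roles of submodule and quotient are reversed.

Assume (S1), and write $U=\{w\}$. In the first case the form $\lambda_w$ gives a retraction onto the submodule. In the second case the vector $m_w$ gives a section of the quotient map.

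Assume (S2). Then $a^1>b_1$, so it suffices to construct a retraction onto the span of $U$. Define a linear map by
$$r(w)=r(ws_k)=w\quad(w\in U),\qquad r(v)=0\quad(v\notin U\cup Us_k).$$
For $w\in U$, the letters in positions $k-1,\dots,k+2$ are
$$w=\cdots a^2\,a^1\,b_1\,b_2\cdots,\qquad ws_k=\cdots a^2\,b_1\,a^1\,b_2\cdots.$$
By (S2), neither word has a descent at $k-1$ or at $k+1$. We check that $r\pi_i=\pi_ir$ on these two words.

- Let $i=k$. Then $\pi_k$ sends both words to $w$.
- Let $i=k\pm1$. Then $\pi_iw=0$, because the two letters are comparable. The word $\pi_i(ws_k)$ lies outside $U\cup Us_k$, so $r$ sends it to $0$.
- Let $i=k\pm2$. The letters in positions $i$ and $i+1$ are comparable and are the same in both words. So $\pi_i$ acts on both words by the same scalar.
- Let $|i-k|\ge3$. Then $\pi_i$ acts in the same way on both words and leaves the four displayed positions unchanged.

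Finally, let $v\in L(A+B)$ lie outside $U\cup Us_k$. We must show that $r(\pi_iv)=0$. Otherwise $v'=vs_i$ lies in $U\cup Us_k$ and has a descent at $i$ between incomparable letters. This excludes $i=k\pm1$ and $i=k\pm2$. For every other $i$, the word $v=v's_i$ again lies in $U\cup Us_k$, a contradiction. ∎

**Theorem 4.4.** *Suppose that $(A,B)$ and $(B,A)$ are both split.*

*(a) $A\triangleleft B\simeq_MB\triangleleft A$ if and only if $A\oplus B\simeq_MB\oplus A$. For chains, this means that the concatenated words $AB$ and $BA$ have the same descent set.*

*(b) $A\triangleleft B\not\simeq_DB\triangleleft A$. If $|A|\ne|B|$, these posets are not isomorphic even as unlabeled posets.*

*Proof.* (a) By Lemma 4.3,
$$\mathbf M_{A\oplus B}\oplus\mathbf M_{A\triangleleft B}\cong\mathbf M_{A+B}\cong\mathbf M_{B\oplus A}\oplus\mathbf M_{B\triangleleft A}.$$
The first assertion follows from the Krull–Schmidt theorem. The module of a chain with word $w$ is $\mathbf S_{\operatorname{Des}(w)}$, which gives the second.

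(b) Both posets have maximal elements $a^1,b^1$ and minimal elements $a_1,b_1$. The principal order ideals of $a^1$ and $b^1$ have sizes $|A|+1$ and $|B|$ in $A\triangleleft B$. They have sizes $|A|$ and $|B|+1$ in $B\triangleleft A$.

A poset isomorphism $\beta:A\triangleleft B\to B\triangleleft A$ must therefore send $b^1$ to $a^1$, and so it maps $B$ onto $A$. Thus $|A|=|B|$ and $\beta(b_1)=a_1$, and consequently $\beta(a_1)=b_1$. So $\beta$ reverses the order of the labels on the incomparable pair $\{a_1,b_1\}$. By Theorem 3.2, the posets are not $\simeq_D$-equivalent. ∎

**Example 4.5.** Let $A$ be the chain $2\prec5$ and $B$ the chain $3\prec6\prec1\prec4$. Condition (S2) reads $2<3<5<6$ for $(A,B)$, and $1<2<4<5$ for $(B,A)$. The words $253614$ and $361425$ both have descent set $\{2,4\}$. Hence the posets with cover relations
$$
\begin{aligned}
P_*&:\quad 3\prec6\prec1\prec4,\qquad 2\prec5,\qquad 3\prec5,\\
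Q_*&:\quad 3\prec6\prec1\prec4,\qquad 2\prec5,\qquad 2\prec4
\end{aligned}
$$
are not isomorphic, while the $14$-dimensional $H_6(0)$-modules $\mathbf M_{P_*}$ and $\mathbf M_{Q_*}$ are isomorphic.

Both Hasse diagrams in this example are paths. Aval–Djenabou–McNamara [ADM] observed that $K_P$ does not distinguish labeled trees. The example shows that $\mathbf M_P$ does not distinguish them either.

### 4.3. Large equivalence classes

**Theorem 4.6.**

*(a) For every $n\ge6$, some $\simeq_M$-class in $\mathsf P_n$ contains $2^{\lfloor n/6\rfloor}$ posets that are pairwise non-isomorphic as unlabeled posets.*

*(b) For every $R\in\mathsf P_r$, there are non-isomorphic connected posets $P\simeq_MQ$ in $\mathsf P_{3r+12}$, each containing $R$ as a convex subposet.*

*Proof.* (a) Put $m=\lfloor n/6\rfloor$ and choose $X_1,\dots,X_m\in\{P_*,Q_*\}$. Increase the labels of $X_j$ by $6(j-1)$, and form the ordinal sum of $X_1,\dots,X_m$ followed by the increasing chain on the remaining labels.

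The module of this poset is $\mathbf M_{X_1}\otimes\cdots\otimes\mathbf M_{X_m}$. The generators $\pi_i$ with $6(j-1)<i<6j$ act on the $j$th factor, and all other generators act by $0$. By Example 4.5, its isomorphism class does not depend on the choices.

For $j\le m$, the poset has a unique order ideal of size $6j$. An isomorphism between two such posets therefore restricts to an isomorphism of their $j$th summands for every $j$. So different choices give non-isomorphic posets.

(b) For $j=1,2,3$, let
$$C_j=\{l_j\}\oplus\{h_j\}\oplus R_j\oplus\{d_j\}\oplus\{g_j\},$$
where $R_j$ is a copy of $R$. Use the labels
$$d_j=j,\qquad l_j=3+j,\qquad g_j=6+j,\qquad h_j=9+j.$$
Label the $R_j$ with the integers greater than $12$, each in the same relative order as $R$.

Put $A=C_1$ and $B=C_2\oplus C_3$. Both $(A,B)$ and $(B,A)$ satisfy (S2), since $d_1<l_2<g_1<h_2$ and $d_3<l_1<g_3<h_1$. The cyclic shift
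$$C_1\oplus C_2\oplus C_3\longrightarrow C_2\oplus C_3\oplus C_1$$
satisfies Theorem 3.2(b), so $A\oplus B\simeq_MB\oplus A$. By Theorem 4.4, the posets $P=A\triangleleft B$ and $Q=B\triangleleft A$ have the required properties. ∎

## 5. Knuth components of linear extensions

We now describe a part of the structure of $L(P)$ that is invariant under $\simeq_M$.

**Definition 5.1.** An exchange between $w$ and $ws_i$ in $L(P)$ is a *Knuth move* if neither of $\operatorname{Des}(w)$ and $\operatorname{Des}(ws_i)$ contains the other. Equivalently, one of $w_{i-1}$ and $w_{i+2}$ lies between $w_i$ and $w_{i+1}$ in the usual order.

The *Knuth components* of $P$ are the connected components of $L(P)$ under Knuth moves. Two components $C$ and $C'$, possibly of different posets, have the same *type* if there is $\beta\in\mathfrak S_n$ with $\beta C=C'$ and $\operatorname{Des}(\beta w)=\operatorname{Des}(w)$ for all $w\in C$. Write $P\simeq_NQ$ if $P$ and $Q$ have equally many Knuth components of each type.

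**Theorem 5.2.** *If $P\simeq_MQ$, then $P\simeq_NQ$.*

*Proof.* Let $\varphi:\mathbf M_P\to\mathbf M_Q$ be an isomorphism with inverse $\psi$. For $w\in L(P)$ and $v\in L(Q)$, put
$$d(w,v)=\langle\varphi(w),v\rangle\,\langle\psi(v),w\rangle.$$
If $d(w,v)\ne0$, then $\operatorname{Des}(w)=\operatorname{Des}(v)$ by Lemma 2.1.

*Claim.* If $d(w,v)\ne0$ and $w,ws_i$ are related by a Knuth move, then $vs_i\in L(Q)$ and $d(ws_i,vs_i)=d(w,v)$.

First suppose that $i\notin\operatorname{Des}(w)$, and choose $j\in\operatorname{Des}(w)\setminus\operatorname{Des}(ws_i)$. Since $j\in\operatorname{Des}(v)$, Lemma 2.1 gives $\langle\psi(v),ws_i\rangle=0$. Hence
$$\langle\psi(\pi_iv),ws_i\rangle=\langle\psi(v),w\rangle+\langle\psi(v),ws_i\rangle=\langle\psi(v),w\rangle\ne0.$$
Thus $\pi_iv\neq0$, so $\pi_iv=vs_i\in L(Q)$. By Lemma 2.1, $j\notin\operatorname{Des}(vs_i)$. The same computation for $\varphi$ now gives $\langle\varphi(ws_i),vs_i\rangle=\langle\varphi(w),v\rangle$.

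Next suppose that $i\in\operatorname{Des}(w)$, and choose $j\in\operatorname{Des}(ws_i)\setminus\operatorname{Des}(w)$. Then $w=\pi_i(ws_i)$, and $\langle\varphi(ws_i),v\rangle=0$ by Lemma 2.1. Hence
$$0\ne\langle\varphi(w),v\rangle=\langle\varphi(ws_i),v\rangle+\langle\varphi(ws_i),vs_i\rangle=\langle\varphi(ws_i),vs_i\rangle.$$
Thus $vs_i\in L(Q)$ and $j\in\operatorname{Des}(vs_i)$. The same computation for $\psi$ gives $\langle\psi(vs_i),ws_i\rangle=\langle\psi(v),w\rangle$. This proves the claim.

In the claim, $\operatorname{Des}(vs_i)=\operatorname{Des}(ws_i)$, so $v$ and $vs_i$ are also related by a Knuth move. The claim holds equally with $P$ and $Q$ interchanged. Therefore, if $d(w,v)\ne0$, then $\beta=vw^{-1}$ maps the component of $w$ onto the component of $v$ and preserves descent sets.

Fix a type. Let $U\subseteq L(P)$ and $V\subseteq L(Q)$ be the unions of the components of that type. Since $\varphi$ and $\psi$ are inverse to each other, every row and every column of the matrix $d$ has sum $1$. Consequently,
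$$|U|=\sum_{w\in U}\ \sum_{v\in L(Q)}d(w,v)=\sum_{w\in U}\sum_{v\in V}d(w,v)=\sum_{v\in V}\ \sum_{w\in L(P)}d(w,v)=|V|.$$
Components of the same type have the same size, so their numbers agree. ∎

**Corollary 5.3.** *We have*
$$P\simeq_DQ\ \Longrightarrow\ P\simeq_MQ\ \Longrightarrow\ P\simeq_NQ\ \Longrightarrow\ P\simeq_KQ,$$
*and none of these implications can be reversed.*

*Proof.* The first implication follows from (2.1), and the second is Theorem 5.2. The third holds because $K_P$ is the sum of the fundamental quasisymmetric functions indexed by the descent sets of the words in $L(P)$.

Example 4.5 shows that the first implication is strict.

For the second, let $A$ be the chain $1\prec5\prec3$ and $B$ the chain $2\prec6\prec4$. The words $w=153264$ and $w'=264153$ both have descent set $I=\{2,3,5\}$. In $L(A+B)$ each admits only the exchange $s_3$, which is not a Knuth move. So $\{w\}$ and $\{w'\}$ are components of the same type. Removing either one leaves all other components unchanged, and hence $A\triangleleft B\simeq_NB\triangleleft A$.

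The word $w$ satisfies (I2) in $A+B$. The word $w'$ does not, because $216453\in w'\mathfrak S_I\cap L(A+B)$ has a descent at $1$. By the proof of Theorem 4.2, some homomorphism $\mathbf M_{A+B}\to\mathbf S_I$ is nonzero on $w$, whereas all of them vanish on $w'$. Since $\mathbf M_{A\triangleleft B}\cong\mathbf M_{A+B}/\mathbb Cw$ and $\mathbf M_{B\triangleleft A}\cong\mathbf M_{A+B}/\mathbb Cw'$, we obtain
$$\dim\operatorname{Hom}(\mathbf M_{B\triangleleft A},\mathbf S_I)=\dim\operatorname{Hom}(\mathbf M_{A\triangleleft B},\mathbf S_I)+1.$$
Thus the two modules are not isomorphic.

For the third, take the posets with $L(P)=\{213,231\}$ and $L(Q)=\{312,132\}$. In both cases the descent sets are $\{1\}$ and $\{2\}$, and there is one Knuth component. The move is $s_2$ for $P$ and $s_1$ for $Q$, so the types differ. ∎

## 6. Further avenues

1. The classification of $\mathsf P_n$ under $\simeq_M$ remains open. Which operations, besides the exchange in Theorem 4.4, are needed to generate this relation?

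2. Is there an example of $P\simeq_MQ$ in which the undirected Hasse diagrams have different numbers of edges?

3. Can the relation $\simeq_N$ be described directly in terms of posets? By Theorem 5.2, such a description would restrict all possible isomorphisms between poset modules.
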